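\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Zpn}{{\mathbb{Z}_p^{\mathbb{N}}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\ri}{\rightarrow}
\newcommand{\iri}{\hookrightarrow}
\newcommand{\sri}{\twoheadrightarrow}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
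\newtheorem{cor}[defin]{Corollary}
\newtheorem{rem}[defin]{Remark}
\newtheorem{thm}[defin]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The structure of Selmer groups]{The structure of Selmer groups over pro-$p$ extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an abelian variety $A$ over a global function field $F$ of characteristic $p$ and a pro-$p$ extension
$\F/F$ with group $G$. We study the dual $\cS$ of $Sel_A(\F)_p$ over $\La=\Zp[[G]]$, with no assumption on the reduction
of $A$. If $G$ is a $p$-adic Lie group and finitely many places ramify, then $\cS$ is either finitely generated or the
direct sum of a finitely generated module and $\La^\N$. If $A$ has $p$-rank $0$ at one place with infinite inertia, we
determine $\cS$ up to isomorphism, after an isogeny: it depends only on local data. For arbitrary $G$ and arbitrary
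ramification we give a necessary and sufficient condition for finite generation. When $G\simeq\Zpn$ this condition is
explicit and is not invariant under isogeny. It implies that the pro-Fitting ideal of Bandini and Longhi is zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} Throughout, $F$ is a function field in one variable over a finite field of characteristic $p$,
$A\neq 0$ is an abelian variety over $F$, and $\F/F$ is a Galois extension whose group $G$ is pro-$p$. We write
$\La:=\Zp[[G]]$ and denote by $\cS$ the Pontrjagin dual of the Selmer group $Sel_A(\F)_p\,$. In characteristic $p$ the
groups of local points of $A$ have infinite $\Zp$-rank, so even the finite generation of $\cS$ is in question.

Bandini and Longhi \cite[Theorem 1.1]{BL} proved it when $A$ is a non-isotrivial elliptic curve with good or split
multiplicative reduction everywhere, $G\simeq\Z_p^d\,$, and all ramified places are split multiplicative. (Their
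hypothesis that $Sel_A(F)_p$ is cofinitely generated always holds, by \cite{Mi70}.) The group they are ultimately
interested in is $\Zpn$, which occurs in the Carlitz cyclotomic extensions, and they approach it through the Fitting
ideals of its finite dimensional layers. Their theorem leaves two questions. What is $\cS$ for other types of
reduction? And what happens when $G$ is not a Lie group?

\subsection{Earlier results}

\subsubsection{Ordinary places} Tan \cite{Ta10} extended the theorem to abelian varieties with good ordinary or split
multiplicative reduction at the ramified places, and potentially ordinary reduction is treated by Lai, Longhi, Tan and
Trihan \cite{LLTT}. Finite generation over $p$-adic Lie extensions was obtained, under various hypotheses, by Ochiai and
Trihan \cite{OT} and by Bandini and Valentino \cite{BV}. For ordinary semistable elliptic curves and $\Z_p^d$-extensions
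ramified at ordinary places, Tan, Trihan and Tsoi \cite{TTT} have proved the Main Conjecture of \cite{Ta26} under a
hypothesis on $\mu$-invariants.

\subsubsection{Other places and larger groups} For $\Z_p^d$-extensions with finitely many ramified places, Tan
\cite[\S 1.2]{Ta14} reduced finite generation to a condition on local cohomology. He also showed that it fails if $A$ has
good reduction of $p$-rank $0$ at a ramified place. For $G\simeq\Zpn$, Bandini, Bars and Longhi \cite{BBL} attach to $\cS$
a limit of characteristic ideals.

\subsection{The present work} A compact $\La$-module is called \emph{free} if it is a product of copies of $\La$. Our first
result is that finite generation holds for every type of reduction, up to a free summand.

\begin{thm}\label{ThmA}
Assume that $G$ is a $p$-adic Lie group and that finitely many places ramify in $\F/F$. If $A$ is potentially ordinary at
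every place with infinite inertia group, then $\cS$ is finitely generated. Otherwise
\[ \cS\simeq \La^\N\oplus Y \]
for a finitely generated module $Y$ without free summands, which is unique up to isomorphism.
\end{thm}

Thus for $G\simeq\Z_p^d$ the torsion submodule of $\cS$ is always finitely generated, while in the second case $\cS$ has
infinite rank.

The second result computes $Y$ as soon as $A$ has $p$-rank $0$ at one sufficiently ramified place. For a place $v$ let
$G_v=Gal(\F_v/F_v)$ be a decomposition group and $\La_v:=\Zp[[G_v]]$. The place $v$ is \emph{deeply ramified} if the
differents of the finite layers of $\F_v/F_v$ are unbounded. If $G_v$ is a Lie group or is abelian, this means that the
inertia group is infinite.

\begin{thm}\label{ThmB}
Let $\Sigma_0$ be the set of deeply ramified places where $A$ has potentially good reduction of $p$-rank $0$. Assume that
$\Sigma_0\neq\emptyset$, that finitely many places ramify, and that $G_v$ is a $p$-adic Lie group for $v\notin\Sigma_0\,$.
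Then $A$ is $F$-isogenous to an abelian variety satisfying
\begin{equation}\label{star}
A(F^{sep})[p]=A^t(F^{sep})[p]=0 .
\end{equation}
If $A$ satisfies \eqref{star}, then
\[ \cS\simeq \La^\N\oplus\bigoplus_{v\notin\Sigma_0}\La\,\wh\otimes_{\La_v}Y_v\ . \]
Here $Y_v$ is the unique finitely generated $\La_v$-module without free summands such that
$(A(\F_v)\otimes\Qp/\Zp)^\vee$ is the direct sum of $Y_v$ and a free module. One has $Y_v=0$ if $v$ is unramified and the
Tamagawa number of $A$ at $v$ is prime to $p$.
\end{thm}

In other words, up to cofree summands the Selmer group is the sum of its local conditions. An elliptic curve $E$ satisfies
\eqref{star} if $j(E)\notin F^p$, and for such curves Theorem \ref{ThmB} covers the whole second case of Theorem
\ref{ThmA}. It also applies to the $\Zpn$-extension given by the Carlitz module at a supersingular prime: there
$\cS\simeq\La^\N$ if $p$ divides no Tamagawa number. Corollary \ref{Torsion} determines the torsion submodule for
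$\Z_p^d$-extensions.

The third result concerns arbitrary groups and arbitrary ramification. It uses the Galois module $D_v\,$, the quotient of
$A(\ov{F_v})[p^\infty]$ by the torsion of the formal group (section \ref{Formal}). We call $v$ \emph{anomalous} if
$D_v(F_v)\neq0$. At a place of good reduction this means that $p$ divides the number of rational points of the reduction.
Split multiplicative places are always anomalous. We call $v$ \emph{weakly ramified} if all finite Galois layers of
$\F_v/F_v$ have trivial second ramification group.

\begin{thm}\label{ThmC}
Let $\F/F$ be any pro-$p$ extension. If $\cS$ is finitely generated, then
\begin{itemize}
\item[(i)] $A$ is potentially ordinary at every deeply ramified place;
\item[(ii)] with finitely many exceptions, every ramified place is non-anomalous and is either ordinary or weakly ramified.
\end{itemize}
Conversely, assume {\rm (i)} and {\rm (ii)}.
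\begin{itemize}
\item[{\bf 1.}] If $A(F)[p]=0$ or $G$ is finitely presented, then $\cS$ is finitely generated if and only if $G_v$ is
finitely generated for every anomalous $v$.
\item[{\bf 2.}] If $A(F)[p]\neq0$ and $G\simeq\Zpn$, then $\cS$ is finitely generated if and only if there is a place $v$
such that $G_v=G$, all other decomposition groups are finitely generated, and $A(\F)[p^\infty]\ri D_v(\F_v)$ is bijective.
\end{itemize}
\end{thm}

Both parts come from Theorem \ref{Criterion}, a necessary and sufficient condition valid for every $G$. In the setting of
\cite{BL} it follows that $\cS$ is never finitely generated over $\Zp[[\Zpn]]$, and that the ideal proposed there as an
algebraic $L$-function is zero (Corollary \ref{ProFitt}).

\begin{rem}
\emph{We do not compute $Y$ when $\Sigma_0=\emptyset$. In that case $A$ may have a factor which is ordinary at all ramified
places, and then $Y$ contains the non-free part of the dual Selmer group of that factor.}
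\end{rem}

\subsection{Structure of this paper} Section \ref{SelGr} fixes notations and lists the duality theorems we use. Section
\ref{Local} is local and is based on the method of Coates and Greenberg \cite{CG}. Section \ref{Control} contains a control
theorem for arbitrary pro-$p$ groups, in the tradition of Mazur \cite{Ma}, and the general criterion. Theorems \ref{ThmA}
and \ref{ThmB} are proved in section \ref{Structure}. The idea of studying Iwasawa modules up to free summands is due to
Jannsen \cite{Ja}. Section \ref{Limit} deals with $\Zpn$-extensions.

\section{Selmer groups}\label{SelGr}

\subsection{Notations}

\subsubsection{Fields} For a field $L$ we write $L^{sep}\subset\ov L$ for separable and algebraic closures and $G_L$ for the
absolute Galois group. If $M$ is a $G_L$-module, $M(L')$ denotes its $G_{L'}$-invariants. For each place $v$ of $F$ we fix
an embedding $F^{sep}\iri F_v^{sep}$ and put $\F_v:=\F F_v$ (without completing). The set of deeply ramified places is
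denoted by $\Sigma$. The dual of $A$ is $A^t$.

\subsubsection{Small groups} A $p$-primary abelian group is \emph{small} if its $p$-torsion is finite, that is, if it is
cofinitely generated over $\Zp\,$. Small groups form a Serre subcategory. We write $M\approx M'$ for an isomorphism in the
quotient category. If $M\approx M'$ and $M/p$ is finite, then $M'/p$ is finite.

\subsubsection{Duals}\label{Duals} Let $\G$ be a pro-$p$ group and $M$ a discrete $p$-primary $\G$-module, with Pontrjagin
dual $M^\vee$. We use the following standard facts (see \cite{Br} or \cite[V.2]{NSW}).

The socle of $M$ is $soc(M):=M^\G[p]$. Every nonzero submodule meets it. The injective modules are the \emph{cofree} ones,
namely the direct sums of copies of $\Zp[[\G]]^\vee$. Every subspace of the socle of a cofree module is the socle of a cofree
submodule. A minimal presentation of $M^\vee$ by free modules has $\dim_\Fp soc(M)$ generators and
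\[ r(M):=\dim_\Fp M^\G/p+\dim_\Fp H^1(\G,M)[p] \]
relations, this number being the dimension of $Ext^1(\Fp,M)$. In particular $M^\vee$ is finitely generated if and only if
$M^\G$ is small, and it is free if and only if $r(M)=0$.

If $\G$ is a Lie group, then $\Zp[[\G]]$ is left and right noetherian and all $H^i(\G,\Fp)$ are finite \cite{La}.

\begin{lemma}\label{GroupCoh}
Let $M\neq0$ be a small $\G$-module. If $H^i(\G,\Fp)$ is finite, then $H^i(\G,M)$ is small. If $\G$ is not finitely
generated, then $H^1(\G,M)$ is not small.
\end{lemma}

\noindent\emph{Proof.} The group $H^i(\G,M[p])$ maps onto $H^i(\G,M)[p]$, and $M[p]$ is a successive extension of finitely
many copies of $\Fp\,$. For the second claim choose $\Fp\subset M$. The kernel of $H^1(\G,\Fp)\ri H^1(\G,M)$ is a quotient of
$(M/\Fp)^\G$ killed by $p$, hence finite.$\qquad\square$

\subsection{The Selmer groups} Using flat cohomology, put
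\[ \cH:=H^1_{fl}(\F,A[p^\infty]),\qquad J_v:=H^1(\F_v,A)[p^\infty],\qquad \cJ:=\bigoplus_v Coind_{G_v}^G J_v\ . \]
The group $Sel_A(\F)_p$ is the kernel of the localization map $\cH\ri\cJ$. It is the direct limit of the Selmer groups of
the finite layers. It is countable, because there are only countably many torsors under a finite group scheme over a
countable field. We also put
\[ B:=A(\F)[p^\infty],\qquad \cK_v:=H^1(G_v,A(\F_v)) . \]
The group $B$ is small, and $B=0$ if and only if $A(F)[p]=0$.

\subsection{Duality theorems} In (D1)--(D3), $K$ is a local field of characteristic $p$, $A$ is an abelian variety over $K$,
and $L/K$ is Galois with group $\G$.

\begin{itemize}
\item[(D1)] One has $H^2(K,A)=0$, and $H^1(K,A)$ is dual to $A^t(K)$, functorially in $A$ \cite[III.7.8]{ADT}. Restriction
is adjoint to the norm (see \cite{Ta10}). Hence $H^1(\G,A(L))$ is dual to $A^t(K)/\bigcap_M N_{M/K}A^t(M)$, where $M$ runs
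over the finite layers of $L/K$.
\item[(D2)] If $L/K$ is unramified with residue field $k_L\,$, then $H^i(\G,A(L))\simeq H^i(\G,\Pi(k_L))$ for $i\ge1$, where
$\Pi$ is the group of components of the N\'eron model. This follows from Lang's theorem (see the proof of \cite[I.3.8]{ADT}).
If $\G$ is pro-$p$ and $p\nmid|\Pi(k_K)|$, these groups vanish.
\item[(D3)] The locally compact groups $H^i_{fl}(K,A[p])$ and $H^{2-i}_{fl}(K,A^t[p])$ are dual \cite[III.6.10]{ADT}. The
Kummer map identifies $A(K)/p$ with a compact open subgroup of $H^1_{fl}(K,A[p])$ \cite[\S4]{Ce1}.
\item[(D4)] (Poitou--Tate; \cite{GA}, \cite{Ce2}.) An element of the restricted product of the groups
$H^1_{fl}(F_v,A^t[p])$ which is orthogonal to $H^1_{fl}(F,A[p])$ comes from $H^1_{fl}(F,A^t[p])$. The groups of everywhere
locally trivial classes in $H^2_{fl}(F,A[p])$ and in $H^1_{fl}(F,A^t[p])$ are finite and dual to each other.
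\item[(D5)] The map $\lambda:H^1_{fl}(F,A[p^\infty])\ri\bigoplus_vH^1(F_v,A)[p^\infty]$ has small kernel \cite{Mi70}. Its
cokernel is dual to the inverse limit of the $p^n$-Selmer groups of $A^t$ \cite[Main Theorem]{GT1}, so it is small too.
\end{itemize}

\section{Local cohomology}\label{Local}

In this section $K=k((t))$ with $k$ finite, $ord$ is the valuation of $\ov K$ with $ord(t)=1$, and $A/K$ has dimension
$g\ge1$. A separable algebraic extension $L/K$ is deeply ramified if the numbers $ord(\mathfrak D_{M/K})$ are unbounded as
$M$ runs over its finite layers. Here $\mathfrak D$ denotes the different.

\subsection{Deeply ramified extensions} The next lemma is well known (see \cite{CG} and \cite{Fe}).

\begin{lemma}\label{Deep}
{\bf 1.} Let $L/K$ be deeply ramified and $L'/L$ finite separable. Then $Tr_{L'/L}(\ol_{L'})$ contains elements of
arbitrarily small valuation.\\
{\bf 2.} A pro-$p$ extension which is not deeply ramified has finitely generated Galois group.\\
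{\bf 3.} An abelian or $p$-adic Lie extension is deeply ramified if and only if its inertia group is infinite.
\end{lemma}

\noindent\emph{Proof.} {\bf 1.} Let $z\in\ol_{L'}$ and let $M\subset L'$ be finite over $K(z)$, with uniformizer $\pi$. Then
$dz/d\pi\in\mathfrak D_{M/K(z)}\,$. Expanding $z$ in powers of $\pi$, we get $z\in\ol_M^p+\mathfrak D_{M/K(z)}\,$. So the
$p$-th powers, and hence the $p^n$-th powers, are dense in $\ol_{L'}\,$. Fix $z$ with $Tr(z)\neq0$ and take $x^{p^n}$ close to
$z$. Then $ord(Tr\,x)=p^{-n}ord(Tr\,z)$.

{\bf 2.} The cyclic layers of degree $p$ have bounded conductor, so they are finite in number by class field theory.

{\bf 3.} If the inertia group is finite, then $L$ is unramified over a finite layer. If it is infinite, no upper ramification
group is trivial, because these groups are open in the inertia group. Openness is class field theory in the abelian case. In
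the Lie case it is Wintenberger's theorem \cite[1.2.2]{Wi}, applied over the completion of $K^{ur}$. Now use the formula
$ord(\mathfrak D_{M/K})=\int_{-1}^\infty(1-|Gal(M/K)^u|^{-1})\,du$.$\qquad\square$

\subsection{The formal group}\label{Formal} Fix a finite Galois extension $K'/K$ over which $A$ is semistable. The formal
group of the N\'eron model over $\ol_{K'}$ has finite height $h\ge g$. We say that $A$ is \emph{potentially ordinary} if
$h=g$, that is, if the abelian part of the semistable reduction is ordinary.

For $r>0$ let $A_r\subset A(\ov K)$ be the group of points of this formal group whose coordinates have valuation at least
$r$, and let $\wh A:=\bigcup_rA_r\,$. These groups are stable under $G_K\,$. We write $A_r(L)$ and $\wh A(L)$ for their
intersections with $A(L)$. The group $\wh A$ is open and $p$-divisible, the quotient $A(\ov K)/\wh A$ is torsion, and
$A(K^{sep})$ is dense in $A(\ov K)$. So there is an exact sequence
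\begin{equation}\label{RedSeq}
\wh A(K^{sep})\iri A(K^{sep})\sri A(\ov K)/\wh A=D\oplus D' ,
\end{equation}
where $D:=A(\ov K)[p^\infty]/\wh A[p^\infty]\simeq(\Qp/\Zp)^{2g-h}$ and $D'$ is a torsion group without $p$-torsion. One has
$D=0$ exactly when $A$ has potentially good reduction of $p$-rank $0$. If $A$ has good reduction $\wt A$, then
$D=\wt A(\ov k)[p^\infty]$. For a Tate curve, $D=\Qp/\Zp$ with trivial action. We abbreviate $H^i(L,\wh A(K^{sep}))$ to
$H^i(L,\wh A)$.

\begin{lemma}\label{Approx}
Let $M'/M$ be a Galois extension of finite separable extensions of $K$, with group $\Delta$ and with $K'\subset M'$. Let
$\tau\in Tr_{M'/M}(\ol_{M'})$ have valuation $\varepsilon$, and let $r>2\varepsilon$. Then the maps
$\wh H^i(\Delta,A_r(M'))\ri\wh H^i(\Delta,A_{r-\varepsilon}(M'))$ on Tate cohomology are zero.
\end{lemma}

\noindent\emph{Proof.} Let $V_s\subset Lie(A)\otimes M'$ be the lattice of vectors with coordinates of valuation at least $s$.
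For $0<s\le s'\le2s$ we have $A_s(M')/A_{s'}(M')\simeq V_s/V_{s'}$ as $\Delta$-modules. The action on the $\ol_{M'}$-module
$V_s/V_{s'}$ is semilinear, so multiplication by $\tau$ is the norm of an endomorphism and kills Tate cohomology. The natural
map $V_r/V_{2r-\varepsilon}\ri V_{r-\varepsilon}/V_{2r-2\varepsilon}$ is the isomorphism $\tau^{-1}$ followed by
multiplication by $\tau$, so it is zero on cohomology.

A cocycle with values in $A_r$ is therefore the sum of the coboundary of a cochain with values in $A_{r-\varepsilon}$ and a
cocycle with values in $A_{r'}\,$, where $r'-2\varepsilon=2(r-2\varepsilon)$. We iterate. The sum of the cochains converges
because $M'$ is complete.$\qquad\square$

\begin{lemma}\label{H1Formal}
The group $H^1(K,\wh A)/p$ is finite and $H^2(K,\wh A)$ is small. The group $H^1(K,\wh A)$ is small if and only if $A$ is
potentially ordinary.
\end{lemma}

\noindent\emph{Proof.} The kernel of $p$ on the formal group is finite flat of order $p^h$. Its generic fibre descends to a
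subgroup scheme $\mathcal G\subset A[p]$ over $K$. Let $\psi:A\ri A':=A/\mathcal G$ be the quotient, and define
$\psi':A'\ri A$ by $\psi'\psi=p$. Then $\psi'$ is an isomorphism on formal groups. The maps $A(\ov K)\ri A'(\ov K)$ and
$\wh A\ri\wh{A'}$ are surjective with the same kernel, so $\psi$ is bijective on the last terms of \eqref{RedSeq}. Hence the
complexes
\[ \wh A(K^{sep})\stackrel{p}{\longrightarrow}\wh A(K^{sep})\qquad{\rm and}\qquad
A(K^{sep})\stackrel{\psi}{\longrightarrow}A'(K^{sep}) \]
are quasi-isomorphic. Let $\mathbb H^i$ be their hypercohomology and let $\psi_*$ be the map $H^1(K,A)\ri H^1(K,A')$.

By (D1), $\mathbb H^2=Coker\,\psi_*$ is dual to the kernel of $\psi^t$ on $K$-points, so it is finite. It is an extension of
$H^2(K,\wh A)[p]$ by $H^1(K,\wh A)/p$. This proves the first two claims.

The groups $H^1(K,\wh A)[p]$ and $Ker\,\psi_*$ are the quotients of $\mathbb H^1$ by the images of $\wh{A'}(K)$ and $A'(K)$
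respectively. We obtain a surjection with finite kernel
\begin{equation}\label{PsiSeq}
H^1(K,\wh A)[p]\sri Ker\,\psi_*\simeq\big(A^t(K)/\psi^t(A')^t(K)\big)^\vee .
\end{equation}
The isogeny $\psi^t$ is \'etale if and only if $\mathcal G$ is of multiplicative type. This holds if $h=g$. Conversely it
implies $h=g$, since a multiplicative subgroup of $A[p]$ has order at most $p^g$.

If $\psi^t$ is \'etale, it is open on $K$-points and the groups in \eqref{PsiSeq} are finite. If it is not, let
$\mathcal E'\ri\mathcal E$ be the map it induces on the formal groups of the N\'eron models over $\ol_K\,$. Its linear part is
a singular matrix. Therefore
\[ \mathcal E'(\m_K)/\mathcal E'(\m_K^{2n})\ri\mathcal E(\m_K)/\mathcal E(\m_K^{2n}) \]
kills at least $|k|^n$ elements of $\mathcal E'(\m_K^n)/\mathcal E'(\m_K^{2n})$. Source and target have the same order, so the
cokernel has order at least $|k|^n$. As $n$ is arbitrary, the groups in \eqref{PsiSeq} are infinite.$\qquad\square$

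\begin{lemma}\label{SepTors}
The group $\wh A(K^{sep})[p^\infty]$ is finite.
\end{lemma}

\noindent\emph{Proof.} We may assume $K=K'$. The group is small, so it is enough to prove $\bigcap_np^n\wh A(K^{sep})=0$. Let
$x$ be a coordinate of a point in this intersection. Multiplication by $p^n$ is given by power series in the $p^n$-th powers
of the variables, with coefficients in $k[[t]]$ and no constant term. Hence
\[ x=\sum_{0\le i<p^n}t^iy_i^{p^n}\qquad{\rm with}\ y_i\in K^{sep},\ ord(y_i)>0 . \]
These powers $t^i$ form a basis of $M$ over $M^{p^n}$ for every separable algebraic $M/K$. So $y_i\in K(x)$ and
$ord(x)\ge p^n/[K(x):K]$. This holds for all $n$, so $x=0$.$\qquad\square$

\subsection{The local kernels} Let $L/K$ be a pro-$p$ extension with group $\G$, and put $\cK:=H^1(\G,A(L))$. The vanishing
in part {\bf 2} below is the characteristic $p$ form of the theorem of Coates and Greenberg \cite{CG} (compare \cite{Ta14}).

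\begin{prop}\label{LocKer}
{\bf 1.} If $L/K$ is not deeply ramified, then $\cK$ is finite.\\
{\bf 2.} If $L/K$ is deeply ramified, then $H^i(L,\wh A)=0$ for $i\ge1$ and there is an exact sequence
\begin{multline*}
D(K)\ri H^1(K,\wh A)\ri\cK\ri H^1(\G,D(L))\\
\ri H^2(K,\wh A)\ri H^2(\G,A(L))\ri H^2(\G,D(L)) .
\end{multline*}
{\bf 3.} If $L/K$ is deeply ramified and $A$ is not potentially ordinary, then the cokernel of
$H^1(\G,A(L)[p^\infty])\ri\cK$ is not small.\\
{\bf 4.} If $\G$ is a Lie group, then $\cK/p$ is finite and $H^2(\G,A(L))$ is small.
\end{prop}

\noindent\emph{Proof.} {\bf 1.} The differents of the extensions $MK'/K$, for $M$ a finite Galois layer, are bounded. So
Lemma \ref{Approx} applies to all of them with bounded $\varepsilon$. Taking $i=0$ we find one $r$ with
$A^t_r(K)\subset N_{M/K}A^t(M)$ for all $M$. Now use (D1).

{\bf 2.} A class in $H^i(L,\wh A)$ is given by a cocycle on a finite group $Gal(L'/L)$, with $K'\subset L'$ and with values in
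some $A_r(L')$. By Lemma \ref{Deep} there is $x\in\ol_{L'}$ with $ord(Tr\,x)<r/2$. The extension, the cocycle and $x$ all
descend to a finite level, where Lemma \ref{Approx} shows that the class is zero. Consequently
$H^i(\G,\wh A(L))=H^i(K,\wh A)$, and \eqref{RedSeq} stays exact after taking $G_L$-invariants. Its $\G$-cohomology gives the
sequence.

{\bf 3.} Put $T:=A(K^{sep})[p^\infty]$ and $\wh T:=T\cap\wh A$. Consider
\[ H^1(K,\wh A)\ri H^1(K,\wh A(K^{sep})/\wh T)\ri H^1(K,A(K^{sep})/T) . \]
The first kernel is killed by some $p^n$, by Lemma \ref{SepTors}. The second kernel is small, by \eqref{RedSeq}. The composite
factors through the cokernel in the statement. If that cokernel were small, $p^nH^1(K,\wh A)$ would be small. Since
$H^1(K,\wh A)/p^n$ is finite, $H^1(K,\wh A)$ would be small, contrary to Lemma \ref{H1Formal}.

{\bf 4.} In the deeply ramified case use part {\bf 2} with Lemmas \ref{GroupCoh} and \ref{H1Formal}. Otherwise $\cK$ is finite
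and $L$ is unramified over a finite Galois layer $M$. By (D2) and the Hochschild--Serre spectral sequence, it suffices to show
that $H^2(Gal(M/K),A(M))$ is finite. Let $M':=MK'$. Inflation to $H^2(Gal(M'/K),A(M'))$ has a kernel bounded by
$H^1(Gal(M'/M),A(M'))$. By Lemma \ref{Approx} these two groups embed in the cohomology of the finite module $A(M')/A_r(M')$
for large $r$.$\qquad\square$

\subsection{Primes of good reduction} The next proposition is needed only when infinitely many places ramify. In part
{\bf 2} the ordinary case goes back to Mazur \cite{Ma}. The role of weak ramification is known for one dimensional formal
groups in characteristic $0$; see \cite{EN} and \cite[Proposition 2.5]{FM}, which build on work of Hazewinkel.

\begin{prop}\label{GoodRed}
Assume that $A$ has good reduction $\wt A$ and that $L/K$ is ramified.\\
{\bf 1.} Suppose $p$ divides $|\wt A(k)|$. If $T\subset A(L)[p^\infty]$ is $\G$-stable and $T\cap\wh A=0$, then
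$H^1(\G,T)\ri\cK$ is not surjective. In particular $\cK\neq0$.\\
{\bf 2.} Suppose $p\nmid|\wt A(k)|$. Then $\cK=0$ if and only if $\wt A$ is ordinary or $L/K$ is weakly ramified.
\end{prop}

\noindent\emph{Proof.} {\bf 1.} Since $|\wt A^t(k)|=|\wt A(k)|$, there is a character $x\neq0$ of $A^t(K)$ which factors
through $\wt A^t(k)/p$. It kills the norms from any ramified Galois layer, so $x\in\cK$. Suppose it comes from
$H^1(\G,T[p^n])$ and let $\phi:A\ri A':=A/T[p^n]$. Then $\phi_*x=0$, so $x$ kills $\phi^t(A')^t(K)$. Since $T$ injects into the
reduction, $\phi$ is \'etale over $\ol_K\,$. Hence the reduction of $\phi^t$ is purely inseparable, and is bijective on
$k$-points. This forces $x=0$, a contradiction.

{\bf 2.} As $\G$ is pro-$p$, we have $D(L)=0$. So $\cK=H^1(\G,\wh A(L))$ is a subgroup of $H^1(K,\wh A)$. If $\wt A$ is
ordinary, $\psi^t$ is \'etale over $\ol_K\,$. Its cokernel on $K$-points is then a $p$-group and a quotient of $\wt A^t(k)$,
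hence trivial. By \eqref{PsiSeq} we get $\cK[p]\subset Ker\,\psi_*=0$.

In general, $\cK=0$ if and only if the norm $\wh{A^t}(M)\ri\wh{A^t}(K)$ is onto for every finite Galois layer $M$. Let
$S_n(X_1,\dots,X_n)$ be the $n$-fold sum in the formal group of $A^t$, and let $\ov S_n$ be its reduction, with coefficients in
$k\subset\ol_K\,$. The difference is $t$ times a symmetric series without constant term. So norms modulo $\m_K^2$ can be
computed with $\ov S_n\,$.

{\bf Case 1:} $\wt A$ is not ordinary and some layer $M$, of degree $n$, is not weakly ramified.\\
Hilbert's formula for the different gives $Tr(\m_M)\subset\m_K^2\,$. The Cartier operator kills a nonzero invariant
differential on $\wt A^t$. This differential equals $df$ for a power series $f$ over $k$ with $f(0)=0$ and nonzero linear
term. By invariance, $f(\ov S_n)-\sum f(X_i)$ has zero differential. So it is the $p$-th power of a symmetric series without
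constant term. For $P\in\wh{A^t}(M)$ we deduce $f(N_{M/K}P)\equiv Tr\,f(P)\equiv0\bmod\m_K^2\,$. Hence the norm is not onto.

{\bf Case 2:} $L/K$ is weakly ramified.\\
Every finite Galois layer is a tower of cyclic steps of degree $p$, each unramified or with ramification break $1$. By (D2)
it suffices to treat one step $M/K$ of the second kind. By Artin--Schreier theory we may choose $t$ so that $M=K(\pi)$ with
$\pi^p+t\pi^{p-1}-t=0$. The elementary symmetric functions of the conjugates of $\pi$ are $s_1=-t$, $s_p=t$, and $s_i=0$
otherwise. For $a\in k^g$ and $j\ge1$, the norm of the point $at^j\pi$ is $-at^{j+1}$ modulo $\m_K^{j+2}$.

For $j=0$, write $\ov S_p(aT_1,\dots,aT_p)$ as a series in the elementary symmetric functions of the $T_i\,$. The coefficient
of $s_1$ is $a$. In a product of two or more $s_i$'s, the coefficient of $T_1\cdots T_p$ is zero or a multinomial coefficient
divisible by $p$. So the coefficient of $s_p$ is that of $T_1\cdots T_p\,$. This is $a^{[p]}$, the $p$-th power of the
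invariant derivation $a$. The norm of $a\pi$ is therefore $(a^{[p]}-a)t$ modulo $\m_K^2\,$.

The kernel of the additive map $a\mapsto a^{[p]}-a$ is $Hom_k(\mu_p,\wt A^t)$. A nonzero element would give a quotient $\Z/p$
of $\wt A[p]$, hence an eigenvalue $1$ of Frobenius on $\wt A(\ov k)[p]$, which is excluded. So this map is bijective on $k^g$.
The group of norms is closed and maps onto every graded piece of $\wh{A^t}(K)$, hence it is the whole group.$\qquad\square$

\section{Control theorem for pro-$p$ extensions}\label{Control}

\subsection{The theorem} We return to an arbitrary pro-$p$ extension $\F/F$. Restriction to decomposition groups gives maps
\[ \alpha:H^1(G,B)\ri\bigoplus_v\cK_v\ ,\qquad \beta:H^2(G,B)\ri\bigoplus_vH^2(G_v,A(\F_v)) . \]
The diagram below shows that they take values in the direct sums.

\begin{thm}\label{ControlThm}
The kernel of $\alpha$ is small. Modulo small groups there is an exact sequence
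\[ Coker\,\alpha\iri Sel_A(\F)_p^G\sri Ker\,\beta . \]
If the target of $\beta$ is small, so is the cokernel of $\cH^G\ri\cJ^G$.
\end{thm}

\noindent\emph{Proof.} The Hochschild--Serre spectral sequences and Shapiro's lemma give a commutative diagram with exact rows
{\small
\[ \xymatrix@C=12pt{
H^1(G,B)\ar[d]^{\alpha}\ar@{^{(}->}[r] & H^1_{fl}(F,A[p^\infty])\ar[d]^{\lambda}\ar[r] & \cH^G\ar[d]\ar@{->>}[r] &
H^2(G,B)\ar[d]^{\beta}\\
\bigoplus\cK_v\ar@{^{(}->}[r] & \bigoplus H^1(F_v,A)[p^\infty]\ar[r] & \cJ^G\ar[r] & \bigoplus H^2(G_v,A(\F_v)) . } \]}
The last map of the top row is onto. Indeed the edge map $H^2(G,B)\ri H^2_{fl}(F,A[p^\infty])$ factors through $H^2(G_F,B)$,
which vanishes because $cd_p\,G_F\le1$ in characteristic $p$.

By (D5), $\lambda$ is an isomorphism modulo small groups. This proves the first and last claims. It also shows that, modulo
small groups, the map between the images of the two middle horizontal arrows is surjective with kernel $Coker\,\alpha$. The
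snake lemma then gives the exact sequence, since $Sel_A(\F)_p^G$ is the kernel of $\cH^G\ri\cJ^G$.$\qquad\square$

\subsection{The Selmer dual} Consider the map induced by reduction
\[ \ov\alpha:H^1(G,B)\ri\prod_{v\in\Sigma}H^1(G_v,D_v(\F_v)) . \]

\begin{thm}\label{Criterion}
The module $\cS$ is finitely generated if and only if conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{ThmC} hold and
\begin{itemize}
\item[(iii)] $Coker\,\ov\alpha$ and $Ker\,\beta$ are small.
\end{itemize}
\end{thm}

\noindent\emph{Proof.} By Theorem \ref{ControlThm}, $\cS$ is finitely generated if and only if $Coker\,\alpha$ and
$Ker\,\beta$ are small. The group $Coker\,\alpha$ maps onto $\bigoplus_v\cK'_v\,$, where $\cK'_v$ is the cokernel of
$H^1(G_v,B)\ri\cK_v\,$.

Suppose $Coker\,\alpha$ is small. Then all $\cK'_v$ are small, which gives (i) by Proposition \ref{LocKer}.3. Moreover almost
all $\cK'_v$ vanish. If $B=0$, Proposition \ref{GoodRed} gives (ii). Let $B\neq0$. At almost all places $A$ has good reduction
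and the finite group $B[p]$ injects into the reduction. Such places are anomalous, as $A(F)[p]\neq0$. By Proposition
\ref{GoodRed}.1 only finitely many of them ramify, and (ii) holds again.

Now assume (i) and (ii). By (D2) and Proposition \ref{GoodRed}, almost all $\cK_v$ vanish. Also $D_v(\F_v)=0$ for almost all
$v\in\Sigma$. For $v\notin\Sigma$ the group $\cK_v$ is finite. For $v\in\Sigma$ the map $\cK_v\ri H^1(G_v,D_v(\F_v))$ has small
kernel and cokernel, by Proposition \ref{LocKer}.2 and Lemma \ref{H1Formal}. Hence
\begin{equation}\label{AlphaBar}
Coker\,\alpha\approx Coker\,\ov\alpha\qquad{\rm and}\qquad Ker\,\ov\alpha\approx Ker\,\alpha\approx0 ,
\end{equation}
and the theorem follows.$\qquad\square$

\begin{cor}\label{CritCor}
Assume {\rm (i)} and {\rm (ii)}. If $A(F)[p]=0$ or $G$ is finitely presented, then $\cS$ is finitely generated if and only if
$G_v$ is finitely generated for every anomalous $v$.
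\end{cor}

\noindent\emph{Proof.} The groups $H^1(G,B)$ and $H^2(G,B)$ are small. So (iii) says that $H^1(G_v,D_v(\F_v))$ is small for each
of the finitely many anomalous $v\in\Sigma$. Apply Lemma \ref{GroupCoh} to these places and Lemma \ref{Deep}.2 to the places
outside $\Sigma$.$\qquad\square$

This proves Theorem \ref{ThmC} except for part {\bf 2}, which is Theorem \ref{ZpN}.

\section{The structure of the Selmer dual}\label{Structure}

\subsection{Lemmas}

\begin{lemma}\label{Split}
Let $\G$ be a pro-$p$ Lie group and $M$ a discrete $p$-primary $\G$-module with $r(M)<\infty$. Then $M^\vee$ is the direct sum
of a free module and a finitely generated module $Y$ without free summands. The module $Y$ is unique up to isomorphism.
\end{lemma}

\noindent\emph{Proof.} Put $R:=\Zp[[\G]]$, with maximal ideal $\m$. Write $M^\vee$ as the cokernel of a map
$(\varphi_i)_{i\in I}:R^b\ri R^I$ with $b$ finite. The right module $Hom_R(R^b,R)$ is noetherian. So there is a finite
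$I_0\subset I$ such that $\varphi_i=\sum_{j\in I_0}\varphi_jc_{ji}$ for $i\notin I_0\,$, with $c_{ji}\in R$. Replacing the
coordinate $x_i$ by $x_i-\sum_jx_jc_{ji}$ for all $i\notin I_0$ defines a continuous automorphism of $R^I$. It moves the image
of $R^b$ into $R^{I_0}$. Thus $M^\vee$ is the sum of $R^{I\setminus I_0}$ and a finitely generated module, from which we split
off free summands as long as possible.

Let $Y'$ come from a second decomposition. The composite $Y\ri Y'\ri Y$ differs from the identity by a map which factors
continuously through a free module. Every map $Y\ri R$ has image in $\m$, so this difference has image in $\m Y$. Hence the
composite is onto, and it is bijective because $Y$ is noetherian. The same holds for $Y'\ri Y\ri Y'$.$\qquad\square$

\begin{lemma}\label{H2Global}
The group $H^2_{fl}(F,A[p^\infty])$ is small.
\end{lemma}

\noindent\emph{Proof.} As $H^1(F,A)$ is torsion, this group equals $H^2(F,A)[p^\infty]$. Compare the sequence
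\[ H^1(F,A)/p\iri H^2_{fl}(F,A[p])\sri H^2(F,A)[p] \]
with the sum of its local analogues, whose last terms vanish by (D1). Localization has finite cokernel on the first term by
(D5), and finite kernel on the second by (D4). By the snake lemma $H^2(F,A)[p]$ is finite.$\qquad\square$

For the next lemma put $\cH_v:=H^1_{fl}(\F_v,A[p^\infty])$. The injectivity statement is in the spirit of Gonz\'alez-Avil\'es
and Tan \cite{GT2}.

\begin{lemma}\label{Cofree}
Assume \eqref{star}. For every place $v$ the map
\[ H^1_{fl}(F,A^t[p])\ri H^1_{fl}(F_v,A^t[p]) \]
is injective. The $G$-module $\cH$ is cofree with socle $H^1_{fl}(F,A[p])$, and the $G_v$-module $\cH_v$ is cofree with socle
$H^1_{fl}(F_v,A[p])$.
\end{lemma}

\noindent\emph{Proof.} Since $F_v/F$ is separable, we have $F_v^{sep}\cap\ov F=F^{sep}$. So an $A^t[p]$-torsor over $F$ with an
$F_v$-point has an $F^{sep}$-point. By \eqref{star} this point is unique, hence rational. This proves the injectivity.

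For the same reason \eqref{star} holds over $F_v\,$. Thus $H^2_{fl}(F_v,A[p])=0$ for all $v$ by (D3), and then
$H^2_{fl}(F,A[p])=0$ by (D4) and the injectivity. It follows that $H^2_{fl}(F,A[p^\infty])=0$ and that
$H^1_{fl}(F,A[p^\infty])$ is divisible, with $p$-torsion $H^1_{fl}(F,A[p])$. As $B=0$, the Hochschild--Serre spectral sequence
gives $\cH^G=H^1_{fl}(F,A[p^\infty])$ and $H^1(G,\cH)=0$. So $r(\cH)=0$. The same argument applies to $\cH_v\,$.$\qquad\square$

\subsection{Proof of Theorem \ref{ThmA}} Write $Sel:=Sel_A(\F)_p\,$. By Corollary \ref{CritCor}, Theorem \ref{Criterion} and
Lemma \ref{Deep}.3, $\cS$ is finitely generated exactly when $A$ is potentially ordinary at all places with infinite inertia.
Since $Sel$ is countable, the theorem follows from Lemma \ref{Split} once we prove $r(Sel)<\infty$.

By (D2), the groups $\cK_v$ and $H^2(G_v,A(\F_v))$ vanish for almost all $v$. All $H^i(G,B)$ are small, so
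$Sel^G\approx\bigoplus_v\cK_v$ by Theorem \ref{ControlThm}. Then $Sel^G/p$ is finite by Proposition \ref{LocKer}.4.

Let $\cJ'$ be the image of $\cH$ in $\cJ$. There is an exact sequence
\[ \cH^G\ri(\cJ')^G\ri H^1(G,Sel)\ri H^1(G,\cH) . \]
The cokernel of the first map lies in that of $\cH^G\ri\cJ^G$. The latter is small by Theorem \ref{ControlThm} and Proposition
\ref{LocKer}.4. In the Hochschild--Serre spectral sequence, the kernel of $H^1(G,\cH)\ri H^3(G,B)$ is a subquotient of
$H^2_{fl}(F,A[p^\infty])$. So $H^1(G,\cH)$ is small by Lemma \ref{H2Global}. Hence $H^1(G,Sel)$ is small and
$r(Sel)<\infty$.$\qquad\square$

\subsection{Proof of Theorem \ref{ThmB}}

\subsubsection{The isogeny} Let $v\in\Sigma_0\,$. For any $A'$ isogenous to $A$, all $p$-primary torsion points lie in the
formal group at $v$. So $A'(F^{sep})[p^\infty]$ is finite by Lemma \ref{SepTors} (compare R\"ossler \cite{Ro}). The quotient of
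$A'$ by this group has no separable point of order $p$, because separable points lift along \'etale isogenies. Put
\[ A_1:=A/A(F^{sep})[p^\infty],\qquad A_2:=\big(A_1^t/A_1^t(F^{sep})[p^\infty]\big)^t . \]
Then $A_1$ and $A_2^t$ have no separable point of order $p$. Neither has $A_2\,$, since $A_2\ri A_1$ has infinitesimal kernel.
So $A_2$ satisfies \eqref{star}. From now on we assume \eqref{star} for $A$.

\subsubsection{The local modules} Put $W_v:=A(\F_v)\otimes\Qp/\Zp\,$. The Kummer sequence reads
\[ W_v\iri\cH_v\sri J_v\ . \]
For $v\in\Sigma_0$ we have $J_v=0$, by \eqref{RedSeq} and Proposition \ref{LocKer}.2.

Let $v\notin\Sigma_0\,$. Recall that $\cH_v$ is cofree and $\cH_v^{G_v}=H^1_{fl}(F_v,A[p^\infty])$. Hence $W_v^{G_v}$ is an
extension of $\cK_v$ by the divisible group $A(F_v)\otimes\Qp/\Zp\,$, and
\[ H^1(G_v,W_v)=Coker\big(H^1(F_v,A)[p^\infty]\ri J_v^{G_v}\big)\subset H^2(G_v,A(\F_v)) . \]
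By Proposition \ref{LocKer}.4 we get $r(W_v)<\infty$. Lemma \ref{Split} now gives
\[ W_v=C_v\oplus Z_v\ , \]
where $C_v$ is cofree and $Y_v:=Z_v^\vee$ is finitely generated without free summands. Let
$U_v:=soc(C_v)\subset H^1_{fl}(F_v,A[p])$. If $v$ is unramified and the Tamagawa number is prime to $p$, then (D2) gives
$\cK_v=0$ and $r(W_v)=0$. In that case $Z_v=0$ and $U_v=A(F_v)/p$.

\subsubsection{The groups $U_v$ are open} For a finite Galois layer $M$ of $\F_v/F_v$ and $n\ge1$, put
$R_{M,n}:=(\Z/p^n)[Gal(M/F_v)]$. The sets of surjections $Y_v\ri R_{M,n}$ are finite and form an inverse system. Its limit is
empty, because $Y_v$ does not map onto $\La_v\,$. So one of the sets is empty. Fix such a pair $(M,n)$.

The module $R_{M,n}$ is self-dual, so no $G_v$-map $R_{M,n}\ri Z_v$ is injective. Every such map therefore kills the socle,
which is generated by $p^{n-1}\sum_\sigma\sigma$. For $P\in A(M)$ consider the map $R_{M,n}\ri W_v$ with
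$1\mapsto P\otimes p^{-n}$. It sends this generator to $N_{M/F_v}(P)\otimes p^{-1}$, which consequently lies in $C_v\,$. Thus
$U_v$ contains the image of $N_{M/F_v}A(M)$. This norm group is open in $A(F_v)$ by Lemma \ref{Approx}. So $U_v$ is open by (D3).

\subsubsection{The global splitting} For almost all $v$ we have $\cH_v/C_v=J_v\,$. Hence localization defines a map
\[ \varphi:\cH\ri\mathcal I:=\bigoplus_{v\notin\Sigma_0}Coind_{G_v}^G(\cH_v/C_v) . \]
As $J_v=0$ for $v\in\Sigma_0\,$, the Selmer group is the inverse image of $\bigoplus_{v\notin\Sigma_0}Coind_{G_v}^GZ_v\,$. Since
$C_v$ is a direct summand of $\cH_v\,$, the map induced by $\varphi$ on socles is
\[ H^1_{fl}(F,A[p])\ri\bigoplus_{v\notin\Sigma_0}H^1_{fl}(F_v,A[p])/U_v\ . \]
We claim that it is onto. The $U_v$ are open, and almost all of them equal $A(F_v)/p$. So a character of the cokernel defines a
continuous character of the restricted product of all the $H^1_{fl}(F_v,A[p])$. This character kills the global classes and the
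factors at $\Sigma_0\,$. By (D3) and (D4) it is given by a class $y\in H^1_{fl}(F,A^t[p])$ which is locally trivial at the
places of $\Sigma_0\,$. As $\Sigma_0\neq\emptyset$, Lemma \ref{Cofree} gives $y=0$. This proves the claim.

Choose a cofree submodule $\cH''\subset\cH$ whose socle maps isomorphically onto $soc(\mathcal I)$. Then $\varphi$ is injective
on $\cH''$. The image $\varphi(\cH'')$ is a direct summand of $\mathcal I$ containing the socle, so it equals $\mathcal I$.
Therefore $\cH=Ker\,\varphi\oplus\cH''$, the module $Ker\,\varphi$ is cofree, and
\[ Sel_A(\F)_p\simeq Ker\,\varphi\oplus\bigoplus_{v\notin\Sigma_0}Coind_{G_v}^GZ_v\ . \]
The second summand has finite socle. But $\cS$ is not finitely generated, because (i) fails at the places of $\Sigma_0\,$. So
the socle of $Ker\,\varphi$ is countably infinite and $(Ker\,\varphi)^\vee\simeq\La^\N$. Taking duals finishes the
proof.$\qquad\square$

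\subsection{The torsion submodule}

\begin{cor}\label{Torsion}
Let $E/F$ be an elliptic curve with $j(E)\notin F^p$ and with good or split multiplicative reduction everywhere. Let $\F/F$ be a
$\Z_p^d$-extension with finitely many ramified places, one of which is supersingular. Then the torsion submodule of $\cS$ is
isomorphic to $\bigoplus_v\Zp[[G/G_v]]$. The sum is over the multiplicative places such that $G_v\simeq\Zp$ and the Tate period
$q_v$ has trivial image in $G_v$ under the reciprocity map.
\end{cor}

\noindent\emph{Proof.} A separable point of order $p$ would make $j(E)$ a $p$-th power in $F^{sep}$, hence in $F$. So
\eqref{star} holds and Theorem \ref{ThmB} applies. The ring $\La$ is flat over $\La_v\,$, and a finitely generated torsion-free
$\La_v$-module embeds in a free one. It is therefore enough to find the torsion submodule of $W_v^\vee$ for $v\notin\Sigma_0\,$.

For a finite layer $M$ of $\F_v/F_v\,$, let $\cN_M\subset E(M)$ be the group of universal norms from $\F_v\,$. By compactness,
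each of its elements belongs to a norm compatible system $(u_M)_M\,$. View $\La_v^\vee$ as the group of locally constant
functions $f:G_v\ri\Qp/\Zp\,$. Such a system defines a $G_v$-map
\[ \La_v^\vee\ri W_v\ ,\qquad f\mapsto\sum_{\sigma\in Gal(M/F_v)}\sigma(u_M)\otimes f(\sigma)\qquad(M\ {\rm large}) . \]
Let $W_v^0$ be the sum of the images of these maps. Its dual embeds in a product of copies of $\La_v\,$, so it is torsion-free.
Moreover
\[ W_v/W_v^0=\varinjlim_M\,(E(M)/\cN_M)\otimes\Qp/\Zp\ . \]

If $v$ has good reduction, it is unramified or ordinary. Then $E(M)/\cN_M$ is finite, by (D1) together with (D2) or Tan's local
control theorem \cite{Ta10}. The latter states that $\cK$ is finite for a local $\Z_p^e$-extension and good ordinary reduction.
So the limit vanishes.

Let $v$ be multiplicative, with $G_v\simeq\Z_p^e\,$. Class field theory identifies $E(M)/\cN_M$ with the quotient of
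$Gal(\F_v/M)$ by the closed subgroup generated by the image of $q_v\,$. The transition maps are transfers. If we identify each
$p^nG_v$ with $G_v\,$, the transfer $p^nG_v\ri p^{n+1}G_v$ becomes multiplication by $p^{e-1}$. So the limit vanishes unless
$e=1$ and $q_v$ has trivial image. In that case it is $\Qp/\Zp$ with trivial action, and the torsion submodule of $W_v^\vee$ is
$\Zp\,$.$\qquad\square$

\section{$\Zpn$-extensions and the algebraic $L$-function}\label{Limit}

\subsection{Finite generation} In this section $G\simeq\Zpn$. By Lemma \ref{Deep}.3, $\Sigma$ is the set of all ramified places.
Let $\Sigma_\infty\subset\Sigma$ be the set of places where $G_v$ is not finitely generated. If $\Sigma$ is finite, then
$\Sigma_\infty\neq\emptyset$, because the maximal unramified abelian pro-$p$ extension of $F$ has finitely generated Galois
group. We write $\F_d$ for the subfield cut out by the projection $G\ri\Z_p^d$ to the first $d$ factors, $\La_d$ for its Iwasawa
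algebra, and $\cS_d$ for the dual of $Sel_A(\F_d)_p\,$.

\begin{thm}\label{ZpN}
Assume {\rm (i)}, {\rm (ii)} and $A(F)[p]\neq0$. Then $\cS$ is finitely generated if and only if $\Sigma_\infty$ consists of one
place $v$, $G_v=G$, and $B\ri D_v(\F_v)$ is bijective.
\end{thm}

\noindent\emph{Proof.} Almost all places are anomalous, so $\Sigma$ is finite by (ii). For $v\in\Sigma$ the formal group has no
point of order $p$, by (i). So $B\ri D_v(\F_v)$ is injective, and we have an exact sequence
\[ B\stackrel{\rho}{\iri}\mathcal D:=\bigoplus_{v\in\Sigma_\infty}Coind_{G_v}^GD_v(\F_v)\sri Q . \]
The condition in the statement implies $Q=0$. Conversely, if $Q=0$, every evaluation map $\mathcal D\ri D_v(\F_v)$ is injective.
As all these $D_v(\F_v)$ are nonzero, the condition follows.

Let $\rho_i$ be the map induced by $\rho$ on $H^i(G,\cdot)$. For $v\in\Sigma\setminus\Sigma_\infty$ the cohomology of $G_v$ with
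small coefficients is small. Hence $\rho_1$ and $\ov\alpha$ have the same kernel and cokernel modulo small groups. Next,
$H^2(G_v,B)$ vanishes for $v\notin\Sigma$ and is small for $v\in\Sigma\setminus\Sigma_\infty\,$. For $v\in\Sigma_\infty$ the map
$H^2(G_v,A(\F_v))\ri H^2(G_v,D_v(\F_v))$ has small kernel, by Proposition \ref{LocKer}.2 and Lemma \ref{H1Formal}. Hence
$Ker\,\beta\approx Ker\,\rho_2\,$. By the sequence
\[ Coker\,\rho_1\iri H^1(G,Q)\sri Ker\,\rho_2\ , \]
condition (iii) holds if and only if $H^1(G,Q)$ is small. This is certainly true if $Q=0$.

Suppose that $Q\neq0$ and that $H^1(G,Q)$ is small. The group $\mathcal D^G$ is small, and so is $Ker\,\rho_1$ by
\eqref{AlphaBar}. Thus $Q^G$ is small. By section \ref{Duals} there is a finite presentation $\La^b\ri\La^a\sri Q^\vee$. For
every $d$, the module $Q^\vee\otimes_\La\La_d$ is nonzero and its Fitting ideal is generated by $\binom ba$ elements. By Krull's
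theorem its support contains a prime $\mathfrak P_d$ of height at most $\binom ba$.

For $v\in\Sigma_\infty$ let $G'_v$ be the kernel of the action of $G_v$ on $D_v(\F_v)$. Let $\mathfrak a_v\subset\La_d$ be the
ideal generated by the elements $\gamma-1$ with $\gamma\in G'_v\,$. Since $G$ is abelian, $G'_v$ acts trivially on the summand of
$\mathcal D$ at $v$. So $\prod_v\mathfrak a_v$ kills $Q^\vee\otimes_\La\La_d\,$, and $\mathfrak P_d$ contains some
$\mathfrak a_v\,$.

The height of $\mathfrak a_v$ is the rank of the image of $G'_v$ in $\Z_p^d\,$. The group $G_v/G'_v$ is a compact Lie group, so
$G'_v$ is not finitely generated and this rank tends to infinity with $d$. This contradicts the bound on the height of
$\mathfrak P_d\,$.$\qquad\square$

\begin{rem}
\emph{Finite generation is not invariant under isogeny. Let $F=\mathbb F_2(T)$ and let $\F$ be the Carlitz cyclotomic extension at
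$\p=(T+1)$. It is a $\Z_2^\N$-extension, totally ramified at $\p$ and unramified elsewhere. The curves
\[ E_i:\ y^2+xy=x^3+x^2+T^i\qquad(i=1,2) \]
are linked by the Frobenius isogeny. They have the same ordinary reduction at $\p$, with two rational points. The point $(0,T)$
of $E_2$ has order $2$, so $\cS$ is finitely generated for $E_2$ by Theorem \ref{ZpN}. On the other hand $E_1(F)[2]=0$, so $\cS$
is not finitely generated for $E_1$ by Corollary \ref{CritCor}.}
\end{rem}

\subsection{The pro-Fitting ideal} In \cite[Definition 5.8]{BL} the ideal $\wt{Fitt}_\La(\cS)$ is defined as follows. For each
subextension whose group is free of finite rank over $\Zp\,$, one takes the inverse image in $\La$ of the Fitting ideal of its
dual Selmer group. Then one intersects these ideals.

\begin{cor}\label{ProFitt}
Let $E/F$ be a non-isotrivial elliptic curve and $\F/F$ a $\Zpn$-extension ramified only at places of split multiplicative
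reduction. Then $\cS$ is not finitely generated and $\wt{Fitt}_\La(\cS)=0$.
\end{cor}

\noindent\emph{Proof.} The set $\Sigma$ is finite, so there is a place $v\in\Sigma_\infty\,$. It is anomalous and
$D_v(\F_v)=\Qp/\Zp\,$, while $B$ is finite \cite[Lemma 4.3]{BL}. By Theorem \ref{ThmC}, $\cS$ is not finitely generated.

The socle of $Sel_E(\F)_p$ is thus infinite, and it is the direct limit of the socles of the groups $Sel_E(\F_d)_p\,$. So the
minimal number $n_d$ of generators of $\cS_d$ tends to infinity. If $\m_d$ is the maximal ideal of $\La_d\,$, then
$Fitt_{\La_d}(\cS_d)\subset\m_d^{n_d}$. The image in $\La_d$ of an element of $\wt{Fitt}_\La(\cS)$ therefore lies in $\m_d^{n_e}$
for all $e\ge d$, so it is zero. This holds for every $d$, so the element is zero.$\qquad\square$

\begin{rem}
\emph{Conjecture 5.11 of \cite{BL} equates $\wt{Fitt}_\La(\cS)$ with the ideal generated by an analytic $p$-adic $L$-function. By
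the corollary it fails whenever that function is nonzero. Formulations by means of characteristic ideals, as in \cite{BBL},
\cite{Ta26} and \cite{TTT}, are not affected.}
\end{rem}

\end{document}
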